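\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nor}{\mathsf{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title[Strong solidity of free quantum groups]{A short proof of strong solidity for free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caspers proved that the von Neumann algebras $L_\infty(O_N^+(F))$ and $L_\infty(U_N^+(F))$ are strongly solid for every $F \in GL_N(\mathbb{C})$, $N \geq 3$. We give a short proof of this theorem. It makes no use of continuous cores, stable normalizers or deformations, and it constructs a norm one projection onto the algebra generated by the normalizer directly. Beyond Peter--Weyl theory, the only facts about free quantum groups that it needs are their fusion rules and the complete metric approximation property.
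\end{abstract}

\maketitle

\section{Introduction}

Ozawa and Popa \cite{OP} discovered that in a free group factor the normalizer of a diffuse amenable subalgebra always generates an amenable algebra, a phenomenon they named strong solidity. Their argument has two halves. The complete metric approximation property (CMAP) forces the normalizer to act in a weakly compact way, and a geometric property of the ambient algebra turns weak compactness into amenability. In \cite{OP} the geometric property is a malleable deformation. Later work \cite{CS}, \cite{PV}, \cite{IsonoTrams}, \cite{DP} showed that bi-exactness, or a property of Akemann--Ostrand type, can take its place.

Outside the tracial setting there is a new obstacle: the normalizer need not preserve any normal state on the subalgebra. Boutonnet, Houdayer and Vaes \cite{BHV} overcame it for the free Araki--Woods factors. They use solidity to enlarge the subalgebra, pass to the continuous core and cut by a finite projection. Normalizers then become stable normalizers, for which they prove a weak compactness theorem with Radon--Nikodym corrections. Isono's recent treatment of the $q$-Araki--Woods factors \cite{IsonoQ} builds on the same argument.

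\vspace{0.3cm}

This paper concerns the free orthogonal and unitary quantum groups of Van Daele and Wang \cite{VDW}. The following results are the relevant background.
\begin{enumerate}
\item Their fusion rules were found by Banica \cite{BanicaO}, \cite{BanicaU} and Wang \cite{WangFree}, \cite{WangJOT}.
\item Akemann--Ostrand properties and bi-exactness were obtained by Vergnioux \cite{Vergnioux}, Vaes--Vergnioux \cite{VV} and Isono \cite{IsonoIMRN}.
\item The CMAP holds for every $F$, by De Commer, Freslon and Yamashita \cite{CFY}.
\item For $F = \id_N$, strong solidity is due to Isono \cite{IsonoTrams}. Fima and Vergnioux \cite{FV} gave another proof for $O_N^+$.
\item For arbitrary $F$, strong solidity is due to Caspers \cite{Caspers}.
\end{enumerate}

\begin{dfn}
For an inclusion $Q \subseteq M$ of von Neumann algebras, let $\Nor_M(Q)$ be the group of unitaries $u \in M$ with $uQu^\ast = Q$. We call $M$ {\bf strongly solid} if $\Nor_M(Q)''$ is amenable whenever $Q$ is diffuse, amenable and the range of a faithful normal conditional expectation on $M$.
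\end{dfn}

We give a new proof of Caspers' theorem.

\vspace{0.3cm}

\noindent {\bf Theorem.} Let $N \geq 2$ and $F \in GL_N(\mathbb{C})$. Then $L_\infty(O_N^+(F))$ and $L_\infty(U_N^+(F))$ are strongly solid.

\vspace{0.3cm}

The proof in \cite{Caspers} constructs a Dirichlet form and shows, with the intertwiner estimates of \cite{VV}, that its gradient bimodule is weakly coarse. It carries this property through free products and into the continuous core. It then combines solidity, the weak compactness theorem of \cite{BHV} and a deformation argument for derivations. None of these steps occurs below. We deduce the theorem from the following criterion, whose proof is the same for algebras of every type.

\vspace{0.3cm}

\noindent {\it Key result} (Theorem \ref{Thm=Criterion}). Let $M$ act standardly on a separable Hilbert space $H$, with modular conjugation $J$, and let $\cA \subseteq M$ be a $\sigma$-weakly dense unital $\ast$-subalgebra. Suppose that $M$ has the CMAP through maps with values in $\cA$. Suppose also that there is a unital completely positive (ucp) map $\Psi$ on $B(H)$ such that $\Psi(a) - a$ and $[\Psi(T), JaJ]$ are compact for all $a \in \cA$ and $T \in B(H)$. Then $M$ is strongly solid.

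\vspace{0.3cm}

Two observations make the proof short. The first is that no invariant state is needed. Place $Q$ in the commutant $M'$. The CMAP extends the multiplication $x \otimes b \mapsto xb$ to an equivariant ucp map $\Phi$ from an ultrapower of $M \ovt Q$ onto $M \vee Q$. Instead of taking the square root of one invariant state, we take the square roots of all the functionals $f \circ \Phi$ at once. The map $f^{1/2} \mapsto (f \circ \Phi)^{1/2}$ is a linear isometry, and it is equivariant because it is canonical. Compressing $\Psi$ by this isometry gives a map into the commutant of the normalizer.

The second observation concerns the construction of $\Psi$. We only compute the \emph{compressions} of the generators by an isometry that cuts words in two, and we get the required commutation relations from unitarity. No estimate on intertwiners is then needed. The one estimate left is the convergence of the recursion $t_{k+1} = d - 1/t_k$.

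Several ideas are taken from earlier work. The maps $x \otimes b \mapsto \phi_n(x) b$, the use of the amenable algebra generated by $Q$ and one normalizing unitary, and the passage to square roots come from \cite{OP}; see also \cite{OzawaWA}. The way diffuseness removes compact operators goes back to \cite{OzawaSolid}. The combination of weak compactness with an Akemann--Ostrand isometry follows \cite{PV}, \cite{IsonoTrams}, and for finite $M$ the key result is covered by \cite{IsonoTrams}, \cite{DP}. The ultrapower we use was applied to type III rigidity problems in \cite{HI}, and Lemma \ref{Lem=Root} is close in spirit to the link between conditional expectations and weak containment in \cite{BMO}. The isometry of Section \ref{Sect=AO} is modelled on that of \cite[Section 8]{Vergnioux}. The Akemann--Ostrand property it yields is known, by the papers in (2), but we prove it in full.

\vspace{0.3cm}

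\noindent {\it Structure.} Section \ref{Sect=Prelim} states the results that we use without proof. Section \ref{Sect=AO} constructs $\Psi$. Section \ref{Sect=WC}, which is independent of Section \ref{Sect=AO}, constructs the equivariant isometry. Section \ref{Sect=Solid} proves the key result and the theorem.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{Free orthogonal and unitary quantum groups}
Let $F \in GL_N(\mathbb{C})$. The Hopf $\ast$-algebra of $U_N^+(F)$ is universally generated by the entries of an $N \times N$ matrix $u$ such that $u$ and $F \overline{u} F^{-1}$ are unitary. Adding the relation $u = F \overline{u} F^{-1}$ gives $O_N^+(F)$. Let $\bG$ be one of these quantum groups, with Hopf $\ast$-algebra $\cA$ and Haar state $\varphi$. Then $L_\infty(\bG) = \cA''$ acts standardly on the GNS space $H$ of $\varphi$. We write $\Omega$ for the cyclic vector and $J$ for the modular conjugation.

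We recall Peter--Weyl theory \cite{Woronowicz}. For $w \in \Irr(\bG)$ choose a unitary representative $u^w \in \cA \otimes B(E_w)$, and put
\[
u^w(X) = (\id \otimes \Tr)(u^w (1 \otimes X)), \qquad X \in B(E_w).
\]
These coefficients form a finite dimensional space $\cA_w$. It is invariant under the modular group $\sigma^\varphi$, and $\cA_w^\ast = \cA_{\overline{w}}$. The space $H$ is the orthogonal sum of the spaces $H_w = \cA_w \Omega$, and $p_w$ denotes the projection onto $H_w$. There are positive invertible matrices $\varrho_w \in B(E_w)$ such that
\begin{equation}\label{Eqn=PW}
\Vert u^w(X) \Omega \Vert^2 = d_w^{-1} \Tr(X \varrho_w^{-1} X^\ast), \qquad d_w = \Tr(\varrho_w) = \Tr(\varrho_w^{-1}),
\end{equation}
and $(\varrho_v \otimes \varrho_w) \iota = \iota \varrho_z$ for every intertwiner $\iota: E_z \rightarrow E_v \otimes E_w$. The quantum dimension $d_w$ is additive and multiplicative, and $d_{\overline{w}} = d_w \geq \dim E_w$.

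\subsection{Fusion rules}
By \cite[Section 3]{WangJOT}, $\bG$ is a finite free product in which each factor is a free unitary quantum group, or a free orthogonal one with $F\overline{F}$ scalar. Factors of size one are allowed; they are the duals of $\mathbb{Z}$ and $\mathbb{Z}/2\mathbb{Z}$. The fundamental representations of the factors and their conjugates form a finite set of irreducible representations, which we call {\bf letters}. A word in the letters is {\bf reduced} if it has no subword $s\overline{s}$ with $s$ a one-dimensional letter. We write $|w|$ for the length of a word $w$.

The fusion rules of the factors \cite{BanicaO}, \cite{BanicaU} and of a free product \cite[Theorem 3.10]{WangFree} combine as follows. The set $\Irr(\bG)$ is the set of reduced words, the empty word being the trivial representation. For a letter $s$ and a reduced word $w$,
\begin{equation}\label{Eqn=Fusion}
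s \otimes w \simeq
\begin{cases}
sw \oplus w' & \text{if } w = \overline{s} w', \\
sw & \text{if $w$ does not start with } \overline{s},
\end{cases}
\end{equation}
where $sw$ is omitted if it is not reduced. The mirror image of this rule holds for $w \otimes s$.

By induction, a tensor product of letters $s_1 \otimes \ldots \otimes s_n$ is the sum of $s_1 \ldots s_n$, if that word is reduced, and of shorter words. Hence all constituents of $v \otimes w$ have length at most $|v| + |w|$. If $vw$ is reduced, then it occurs exactly once in $v \otimes w$ and all other constituents are shorter.

\subsection{The CMAP}
We use the following consequence of \cite[Theorem 25 and Section 2]{CFY}, which is also an input of \cite{Caspers}.

\begin{thm}[De Commer--Freslon--Yamashita]\label{Thm=CMAP}
There are normal completely contractive finite rank maps $\phi_n$ on $L_\infty(\bG)$, $n \in \mathbb{N}$, with values in $\cA$, such that $\phi_n(x) \rightarrow x$ $\sigma$-weakly for all $x \in L_\infty(\bG)$.
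\end{thm}

The maps in \cite{CFY} are finitely supported central multipliers, so they take values in $\cA$. They can be indexed by $\mathbb{N}$ because $\Irr(\bG)$ is countable.

\subsection{General von Neumann algebra theory}
We fix a free ultrafilter $\omega$ on $\mathbb{N}$. Besides the basic theory of completely bounded maps \cite{BO}, we use five general facts.

\begin{enumerate}
\item[(V1)] {\it Standard forms} \cite{Haagerup}, \cite{Takesaki}. Let $D$ act standardly on $L_2(D)$, with conjugation $J_D$. Each $f \in D_\ast^+$ is implemented by a unique vector $f^{1/2}$ in the positive cone, and these vectors span $L_2(D)$. Each $f \in D_\ast$ is of the form $\langle \, \cdot \, \xi, \eta \rangle$ with $\Vert \xi \Vert = \Vert \eta \Vert = \Vert f \Vert^{1/2}$. An automorphism $\alpha$ has a canonical unitary implementation $f^{1/2} \mapsto (f \circ \alpha^{-1})^{1/2}$. Standard forms and canonical implementations are compatible with tensor products. A corner $pDp$ acts standardly on $p J_D p J_D L_2(D)$, with the restricted conjugation and cone.

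\item[(V2)] {\it Takesaki's theorem} \cite[Theorem IX.4.2]{Takesaki}. Let $\psi$ be a faithful normal state on $D$. A von Neumann subalgebra $P$ is the range of a $\psi$-preserving conditional expectation if and only if it is invariant under $\sigma^\psi$. In that case $J_D$ leaves $\overline{P \psi^{1/2}}$ invariant and restricts to the modular conjugation of $(P, \psi)$.

\item[(V3)] {\it Ultrapowers} \cite[Corollary 3.7]{Raynaud}, \cite[Theorem 3.18]{AH}. The von Neumann algebra generated by $\ell_\infty(\mathbb{N}, D)$ on the Hilbert space ultrapower $L_2(D)_\omega$ is in standard form. Its conjugation and its positive cone are the ultrapowers of those of $D$.

\item[(V4)] {\it Amenability} \cite{Connes}, \cite[Theorem 3.8.5 and Section 9.3]{BO}. A von Neumann algebra $R \subseteq B(H)$ is amenable if there is a norm one projection of $B(H)$ onto $R$. This holds for $R$ if and only if it holds for $R'$. It implies that multiplication extends to a $\ast$-homomorphism $R' \otimes_{\min} R \rightarrow B(H)$.

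\item[(V5)] {\it Centralizers} \cite[Lemma 2.1]{HU}. A diffuse $\sigma$-finite von Neumann algebra has a faithful normal state with diffuse centralizer.
\end{enumerate}

\section{Cutting words: the Akemann--Ostrand property}\label{Sect=AO}

For a reduced word $vw$ define $m_{v,w}: H_v \otimes H_w \rightarrow H_{vw}$ by
\[
m_{v,w}(x \Omega \otimes y \Omega) = \Big( \frac{d_{vw}}{d_v d_w} \Big)^{1/2} p_{vw}\, xy \Omega, \qquad x \in \cA_v, \ y \in \cA_w.
\]

\begin{lem}\label{Lem=Coisometry}
We have $m_{v,w} m_{v,w}^\ast = 1$.
\end{lem}
\begin{proof}
By \eqref{Eqn=PW}, the map $u^w(X) \Omega \mapsto d_w^{-1/2} X \varrho_w^{-1/2}$ identifies $H_w$ unitarily with the Hilbert--Schmidt operators on $E_w$. Let $\iota: E_{vw} \rightarrow E_v \otimes E_w$ be an isometric intertwiner. Since $vw$ has multiplicity one in $v \otimes w$,
\[
p_{vw}\, u^v(X) u^w(Y) \Omega = u^{vw}(\iota^\ast (X \otimes Y) \iota) \Omega.
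\]
As $\iota \varrho_{vw}^{-1/2} = (\varrho_v \otimes \varrho_w)^{-1/2} \iota$, our identifications turn $m_{v,w}$ into $Z \mapsto \iota^\ast Z \iota$. Its adjoint $Z \mapsto \iota Z \iota^\ast$ is isometric.
\end{proof}

A word $z$ has $|z|+1$ factorizations $z = vw$, and the spaces $H_v \otimes H_w$ are mutually orthogonal. So we obtain an isometry
\[
V: H \rightarrow H \otimes H, \qquad V\xi = \frac{1}{\sqrt{|z|+1}} \sum_{vw = z} m_{v,w}^\ast \xi \quad (\xi \in H_z).
\]
For a letter $s$ and a reduced word $svw$ put
\[
\kappa_s(v,w) = \Big( \frac{d_{svw}\, d_v}{d_{sv}\, d_{vw}} \Big)^{1/2}.
\]

\begin{lem}\label{Lem=Ratio}
For each letter $s$ there is a sequence $\varepsilon_j \rightarrow 0$ such that $1 - \varepsilon_{|v|} \leq \kappa_s(v,w) \leq 1$ whenever $svw$ is reduced.
\end{lem}
\begin{proof}
Put $r_s(v) = d_{sv}/d_v$, so that $\kappa_s(v,w)^2 = r_s(vw)/r_s(v)$. If $s$ is one-dimensional, then $r_s = 1$ and we are done. Otherwise $d := d_s = d_{\overline{s}} \geq 2$. By \eqref{Eqn=Fusion} we have $r_s(\overline{s}v') = d - 1/r_{\overline{s}}(v')$, and $r_s(v) = d$ if $v$ does not start with $\overline{s}$. Let $k(v)$ be the length of the longest prefix of $v$ of the form $\overline{s} s \overline{s} s \ldots$ By induction $r_s(v) = t_{k(v)}$, where
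\[
t_0 = d, \qquad t_{k+1} = d - 1/t_k.
\]
The map $t \mapsto d - 1/t$ is increasing and preserves $[1,d]$. Hence $t_k$ decreases to a limit $t_\infty \geq 1$. Now either $k(vw) = k(v)$, or $k(vw) > k(v) = |v|$. In both cases $t_\infty / t_{|v|} \leq \kappa_s(v,w)^2 \leq 1$.
\end{proof}

\begin{prop}\label{Prop=AO}
For every $a \in \cA$ the operators $(a \otimes 1) V - V a$ and $(1 \otimes JaJ) V - V JaJ$ are compact.
\end{prop}
\begin{proof}
We write $\equiv$ for equality modulo compact operators.

\vspace{0.2cm}

\noindent {\bf Step 1. Compressions of the generators.} Let $s$ be a letter and $a \in \cA_s$. By \eqref{Eqn=Fusion} we have $a = a^+ + a^-$, where the bounded operators $a^\pm$ change the length by $\pm 1$. Here $a^+$ equals $p_{sz}a$ on $H_z$ if $sz$ is reduced, and vanishes on $H_z$ otherwise. Moreover $a^- = ((a^\ast)^+)^\ast$.

Let $z = vw$ and suppose that $sz$ is reduced. For $x \in \cA_v$ and $y \in \cA_w$, both $m_{sv,w}(a^+ x\Omega \otimes y \Omega)$ and $a^+ m_{v,w}(x \Omega \otimes y \Omega)$ are multiples of $p_{sz}\, axy\Omega$. Indeed, the components of $ax$ and $xy$ that they discard are too short to contribute to $p_{sz}$. Comparing the normalizations gives
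\[
m_{sv,w} (a^+ \otimes 1) = \kappa_s(v,w)\, a^+ m_{v,w} \qquad \text{on } H_v \otimes H_w.
\]
By Lemma \ref{Lem=Coisometry}, we therefore have on $H_z$
\[
V^\ast (a^+ \otimes 1) V = c(z)\, a^+, \qquad c(z) = \frac{1}{\sqrt{(|z|+1)(|z|+2)}} \sum_{vw = z} \kappa_s(v,w).
\]
If $sz$ is not reduced, then both $a^+$ and $V^\ast(a^+ \otimes 1)V$ vanish on $H_z$, since the range of $V$ is orthogonal to $H_{v} \otimes H_w$ whenever $vw$ is not reduced. In that case put $c(z) = 1$.

By Lemma \ref{Lem=Ratio} and Ces\`aro summation, $c(z) \rightarrow 1$ as $|z| \rightarrow \infty$. There are finitely many words of each length and each $H_z$ is finite dimensional. Hence $V^\ast (a^+ \otimes 1) V \equiv a^+$. Applying this to $a^\ast \in \cA_{\overline{s}}$ and taking adjoints gives the same relation for $a^-$. Thus
\begin{equation}\label{Eqn=Compression}
V^\ast (a \otimes 1) V \equiv a, \qquad a \in \cA_s.
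\end{equation}

\vspace{0.2cm}

\noindent {\bf Step 2. Unitarity.} The space $\cA_s$ is spanned by the entries of the unitary matrix $U = u^s$. Let $V$ act entrywise and put $X = (U \otimes 1) V - V U$. By \eqref{Eqn=Compression},
\[
X^\ast X = 2 - V^\ast (U \otimes 1)^\ast V U - U^\ast V^\ast (U \otimes 1) V \equiv 0.
\]
So $(a \otimes 1) V \equiv V a$ for $a \in \cA_s$. The elements with this property form a unital algebra, which must then contain $\cA$.

\vspace{0.2cm}

\noindent {\bf Step 3. The right action.} For $a \in \cA_s$, right multiplication $R_a: x \Omega \mapsto xa\Omega$ equals $J \sigma^\varphi_{-i/2}(a^\ast) J$. Hence $\{ R_a \mid a \in \cA_s \} = J \cA_{\overline{s}} J$. This space is spanned by the entries of the unitary matrix $(J u^{\overline{s}}_{i,j} J)_{i,j}$, and the adjoints of its elements are the $R_b$ with $b \in \cA_{\overline{s}}$. So Steps 1 and 2, and Lemma \ref{Lem=Ratio}, apply with all words read from right to left. They give $(1 \otimes b) V \equiv V b$ for all $b \in J \cA J$.
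\end{proof}

\begin{cor}\label{Cor=Psi}
Let $\Psi(T) = V^\ast (T \otimes 1) V$. Then $\Psi$ is a ucp map on $B(H)$, and $\Psi(a) - a$ and $[\Psi(T), JaJ]$ are compact for all $a \in \cA$ and $T \in B(H)$.
\end{cor}
\begin{proof}
By Proposition \ref{Prop=AO} we have $\Psi(a) \equiv a$. For $b \in J\cA J$, the same proposition applied to $b$ and $b^\ast$ gives $\Psi(T) b \equiv V^\ast (T \otimes b) V \equiv b \Psi(T)$.
\end{proof}

\section{Weak compactness without an invariant state}\label{Sect=WC}

\subsection{Square roots of normal functionals}
Recall that the multiplicative domain of a normal ucp map $\Phi$ is a von Neumann subalgebra. It consists of the elements $c$ with $\Phi(c^\ast c) = \Phi(c)^\ast \Phi(c)$ and $\Phi(cc^\ast) = \Phi(c)\Phi(c)^\ast$, and $\Phi$ is a bimodule map over it. The following lemma is a variant of the usual inclusion of standard forms given by a conditional expectation.

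\begin{lem}\label{Lem=Root}
Let $\cN$ act standardly on $\cH$ with conjugation $\cJ$, and let $D$ be a $\sigma$-finite von Neumann algebra acting on $L_2(D)$. Let $\Phi: \cN \rightarrow D$ be a normal ucp map that sends its multiplicative domain $C$ onto $D$. Then there is a linear isometry $W: L_2(D) \rightarrow \cH$ such that
\[
W f^{1/2} = (f \circ \Phi)^{1/2}, \qquad c W = W \Phi(c), \qquad \cJ W = W J_D
\]
for all $f \in D_\ast^+$ and $c \in C$.
\end{lem}
\begin{proof}
Fix a faithful normal state $f_0$ on $D$ and put $\zeta_0 = (f_0 \circ \Phi)^{1/2}$. The formula $W \Phi(c) f_0^{1/2} = c \zeta_0$, $c \in C$, defines an isometry. It satisfies $cW = W\Phi(c)$ for $c \in C$ and $W^\ast X W = \Phi(X)$ for $X \in \cN$.

Let $p$ be the support of $f_0 \circ \Phi$, that is, the smallest projection with $\Phi(p) = 1$. Then $p \in C$. For a unitary $c \in C$ we have $\Phi(cpc^\ast) = 1 = \Phi(c^\ast p c)$, so $p$ commutes with $C$. As $\Phi$ is faithful on $p\cN p$, it restricts to an isomorphism $Cp \rightarrow D$. Through this isomorphism $\Phi$ becomes a conditional expectation $p \cN p \rightarrow Cp$ that preserves the faithful state $f_0 \circ \Phi$. By (V1) and (V2), $\cJ$ restricts on $\overline{C\zeta_0}$ to the modular conjugation of $Cp$. This says that $\cJ W = W J_D$.

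It follows that $W$ sends $\Phi(c) J_D \Phi(c) J_D f_0^{1/2}$ to $c \cJ c \cJ \zeta_0$. The former vectors are dense in the positive cone of $L_2(D)$, and the latter lie in the positive cone of $\cH$. So for $f \in D_\ast^+$ the vector $W f^{1/2}$ is positive. It implements $f \circ \Phi$, and therefore equals $(f \circ \Phi)^{1/2}$.
\end{proof}

\subsection{An equivariant isometry}\label{Sect=Setting}
For the rest of this section $M$ is any von Neumann algebra acting standardly on a separable Hilbert space $H$, with conjugation $J$. We assume that there is a sequence of normal completely contractive finite rank maps $\phi_n$ on $M$ that converges to the identity in the point-$\sigma$-weak topology.

Let $Q$ be an amenable von Neumann subalgebra of the \emph{commutant} $M'$, and put
\[
D = M \vee Q \subseteq B(H), \qquad \cH = (H \otimes L_2(Q))_\omega.
\]
Operators on $H \otimes L_2(Q)$ act on $\cH$ as constant sequences. To distinguish the action of $D$ on $L_2(D)$ from its action on $H$, we denote it by $\pi$, and we put $\pi'(y) = J_D \pi(y) J_D$. Each $u \in \Nor_{M'}(Q)$ normalizes both $Q$ and $D$. Let $U_u^Q$ and $U_u^D$ be the canonical implementations of $\Ad(u)$ on $L_2(Q)$ and $L_2(D)$.

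\begin{prop}\label{Prop=WC}
There is an isometry $W: L_2(D) \rightarrow \cH$ such that for all $x \in M$, $b \in Q$ and $u \in \Nor_{M'}(Q)$,
\begin{enumerate}
\item $(x \otimes b) W = W \pi(xb)$;
\item $(JxJ \otimes J_Q b J_Q) W = W \pi'(xb)$;
\item $(1 \otimes U_u^Q) W = W U_u^D$.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf Step 1. Extending the multiplication map.} Write $\phi_n = \sum_i g_{n,i}(\,\cdot\,) a_{n,i}$ as a finite sum, with $g_{n,i} \in M_\ast$ and $a_{n,i} \in M$. Define the normal map
\[
\Phi_n: M \ovt M' \rightarrow B(H), \qquad \Phi_n(X) = \sum_i a_{n,i}\, (g_{n,i} \otimes \id)(X).
\]
It satisfies $\Phi_n(x \otimes b) = \phi_n(x) b$. Let $R \subseteq M'$ be amenable. By (V4), $\Phi_n$ is completely contractive on $M \otimes_{\min} R$, and hence on $M \ovt R$ by Kaplansky's density theorem. So the $\sigma$-weak limit
\[
\Phi(X) = \lim_{n \rightarrow \omega} \Phi_n(X_n), \qquad X = (X_n)_n \in \ell_\infty(\mathbb{N}, M \ovt R),
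\]
defines a complete contraction into $M \vee R$, by a formula that does not depend on $R$. On constant sequences $\Phi(x \otimes b) = xb$. In particular $\Phi$ is unital, hence ucp, and its multiplicative domain contains $x \otimes b$ for all $x \in M$ and $b \in R$.

Now let $u \in \Nor_{M'}(Q)$ and take $R = (Q \cup \{u\})''$. Averaging over the powers of $\Ad(u)$ with an invariant mean on $\mathbb{Z}$ gives a norm one projection $Q' \rightarrow R'$, so $R$ is amenable. Since $1 \otimes u$ lies in the multiplicative domain,
\begin{equation}\label{Eqn=Equivariance}
\Phi\big( (\id \otimes \Ad(u))(X) \big) = u \Phi(X) u^\ast, \qquad X \in \ell_\infty(\mathbb{N}, M \ovt Q).
\end{equation}

\vspace{0.2cm}

\noindent {\bf Step 2. Passing to the ultrapower.} From now on take $R = Q$. Let $\cN$ be the von Neumann algebra generated by $\ell_\infty(\mathbb{N}, M \ovt Q)$ on $\cH$. By (V3) it is in standard form, with conjugation $\cJ = (J \otimes J_Q)_\omega$.

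For $f \in D_\ast$, write $f \circ \Phi_n = \langle \, \cdot \, \xi_n, \eta_n \rangle$ on $M \ovt Q$, with $\xi_n, \eta_n \in H \otimes L_2(Q)$ of norm at most $\Vert f \Vert^{1/2}$. Then $f \circ \Phi$ is the vector functional given by $(\xi_n)_\omega, (\eta_n)_\omega \in \cH$. So $f \mapsto f \circ \Phi$ is a contraction $D_\ast \rightarrow \cN_\ast$. Its adjoint is a normal extension $\Phi: \cN \rightarrow D$, which is ucp by Kaplansky's density theorem. The image of its multiplicative domain is a von Neumann algebra containing $M$ and $Q$, so it equals $D$.

\vspace{0.2cm}

\noindent {\bf Step 3. Square roots.} Let $W$ be given by Lemma \ref{Lem=Root}. Then (1) holds, and (2) follows from (1) because $\cJ W = W J_D$. For (3), put $U = 1 \otimes U_u^Q$. On $H \otimes L_2(Q)$ this is the canonical implementation of $\id \otimes \Ad(u)$. So on $\cH$ it normalizes $\cN$ and preserves the positive cone. By \eqref{Eqn=Equivariance} and normality, $\Phi(U^\ast X U) = u^\ast \Phi(X) u$ for all $X \in \cN$. Hence, for $f \in D_\ast^+$,
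\[
U W f^{1/2} = U (f \circ \Phi)^{1/2} = (f \circ \Ad(u^\ast) \circ \Phi)^{1/2} = W U_u^D f^{1/2}. \qedhere
\]
\end{proof}

\begin{lem}\label{Lem=Compact}
Suppose moreover that $Q$ is diffuse and that there is a faithful normal conditional expectation $E: M' \rightarrow Q$. Then $(k \otimes 1) W = 0$ for every compact operator $k$ on $H$.
\end{lem}
\begin{proof}
By (V5), choose a faithful normal state $\psi_0$ on $Q$ with diffuse centralizer $Q_0$. Then $Q_0$ lies in the centralizer of $\psi_0 \circ E$. Let $\xi \in H$ be the positive vector that implements $\psi_0 \circ E$ on $M'$. It is cyclic for $M$, and $JvJ v \xi = \xi$ for every unitary $v \in Q_0$. Put $f = \langle \, \cdot \, \xi, \xi \rangle \in D_\ast^+$ and $\zeta = W f^{1/2}$.

For such $v$ we have $JvJ \in M$ and $f(JvJv) = 1$, so $\pi(JvJv)$ fixes $f^{1/2}$. Proposition \ref{Prop=WC}(1) then gives $(JvJ \otimes v) \zeta = \zeta$. Hence the state $T \mapsto \langle (T \otimes 1) \zeta, \zeta \rangle$ on $B(H)$ is invariant under $\Ad(JvJ)$. Its restriction to the compact operators is thus given by a positive trace class operator that commutes with $JQ_0J$. A diffuse algebra has no nonzero finite dimensional normal representation, so this operator is zero. Thus $\zeta$ belongs to
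\[
\cH_0 = \{ \eta \in \cH \mid (k \otimes 1) \eta = 0 \text{ for all compact } k \}.
\]

The closed subspace $\cH_0$ is invariant under all elementary tensors of operators. By Proposition \ref{Prop=WC}(1) and (2), $W^{-1}(\cH_0)$ is invariant under $\pi(D)$ and $\pi'(D)$. It is therefore the range of $\pi(q)$ for a central projection $q \in D$. Since it contains $f^{1/2}$, we have $q \xi = \xi$. As $\xi$ is cyclic for $M$, this forces $q = 1$.
\end{proof}

\section{Strong solidity}\label{Sect=Solid}

\begin{thm}\label{Thm=Criterion}
Let $M$ act standardly on a separable Hilbert space $H$, with conjugation $J$, and let $\cA \subseteq M$ be a $\sigma$-weakly dense unital $\ast$-subalgebra. Assume the following.
\begin{enumerate}
\item[(a)] There is a sequence of normal completely contractive finite rank maps $\phi_n$ on $M$, with values in $\cA$, such that $\phi_n(x) \rightarrow x$ $\sigma$-weakly for all $x \in M$.
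\item[(b)] There is a ucp map $\Psi$ on $B(H)$ such that $\Psi(a) - a$ and $[\Psi(T), JaJ]$ are compact for all $a \in \cA$ and $T \in B(H)$.
\end{enumerate}
Then $M$ is strongly solid.
\end{thm}
\begin{proof}
It suffices to show that $M' = JMJ$ is strongly solid. Let $Q \subseteq M'$ be diffuse and amenable, with faithful normal conditional expectation $E$, and put $P = \Nor_{M'}(Q)''$. We use the notation of Section \ref{Sect=Setting} and the isometry $W$ of Proposition \ref{Prop=WC}.

\vspace{0.2cm}

\noindent {\bf Step 1. A ucp map $B(H) \rightarrow P'$ that fixes $\cA$.} For $T \in B(H)$ put
\[
\theta(T) = W^\ast (\Psi(T) \otimes 1) W \in B(L_2(D)).
\]
If $XW = WY$ and $X^\ast W = W Y^\ast$, then $[\theta(T), Y] = W^\ast [\Psi(T) \otimes 1, X] W$. By Proposition \ref{Prop=WC} this applies to the pairs $(X,Y)$ given by
\[
(JaJ \otimes 1, \pi'(a)), \qquad (1 \otimes J_Q b J_Q, \pi'(b)), \qquad (1 \otimes U_u^Q, U_u^D),
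\]
where $a \in \cA$, $b \in Q$ and $u \in \Nor_{M'}(Q)$. In each case $[\theta(T), Y] = 0$. For the first pair this follows from (b) and Lemma \ref{Lem=Compact}, and for the other two $X$ commutes with $\Psi(T) \otimes 1$.

Since $\cA$ and $Q$ generate $D$, the first two pairs show that $\theta(T) \in \pi'(D)' = \pi(D)$. Write $\theta(T) = \pi(\Theta_0(T))$. The third pair shows that $\Theta_0(T) \in D$ commutes with every $u \in \Nor_{M'}(Q)$. So $\Theta_0$ is a ucp map $B(H) \rightarrow P'$. For $a \in \cA$, (b) and Lemma \ref{Lem=Compact} give $\theta(a) = W^\ast (a \otimes 1) W = \pi(a)$, that is, $\Theta_0(a) = a$.

\vspace{0.2cm}

\noindent {\bf Step 2. A contraction $B(H) \rightarrow P'$ that fixes $M$.} By Wittstock's extension theorem \cite[Appendix B]{BO}, each $\phi_n$ extends to a complete contraction $\widetilde{\phi}_n: B(H) \rightarrow B(H)$. The $\sigma$-weak limit
\[
\Theta(T) = \lim_{n \rightarrow \omega} \Theta_0(\widetilde{\phi}_n(T))
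\]
defines a contraction $B(H) \rightarrow P'$. For $x \in M$ we have $\phi_n(x) \in \cA$, so $\Theta(x) = \lim_n \phi_n(x) = x$.

\vspace{0.2cm}

\noindent {\bf Step 3. Conclusion.} Let $\psi$ be a faithful normal state on $M'$ with $\psi = \psi \circ E$, and let $\xi \in H$ be its positive vector. The modular group of $\psi$ preserves $Q$, hence $\Nor_{M'}(Q)$, and hence $P$. Let $e \in P'$ be the projection onto $\overline{P\xi}$. By (V2), $e$ commutes with $J$, and $eP'e = (JPJ) e$. The map $y \mapsto ye$ is an isomorphism $JPJ \rightarrow (JPJ)e$, because $\xi$ is separating for $M \supseteq JPJ$. Composing $T \mapsto e \Theta(T) e$ with its inverse gives a contraction $B(H) \rightarrow JPJ$, which is the identity on $JPJ$ by Step 2. So $JPJ$ is amenable, and therefore so is $P$.
\end{proof}

\begin{thm}[Caspers]\label{Thm=Main}
For every $N \geq 2$ and $F \in GL_N(\mathbb{C})$, the von Neumann algebras $L_\infty(O_N^+(F))$ and $L_\infty(U_N^+(F))$ are strongly solid.
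\end{thm}
\begin{proof}
Apply Theorem \ref{Thm=Criterion} with $\cA$ the Hopf $\ast$-algebra. Condition (a) is Theorem \ref{Thm=CMAP} and condition (b) is Corollary \ref{Cor=Psi}.
\end{proof}

\begin{rmk}
The proof covers all finite free products of these quantum groups as well. Section \ref{Sect=AO} applies to them unchanged, and Theorem \ref{Thm=CMAP} holds for them by \cite[Proposition 24]{CFY}. Note also that solidity, which is an input in \cite{BHV} and \cite{Caspers}, is here a consequence, since the unitaries of $Q' \cap M$ normalize $Q$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AH} H. Ando, U. Haagerup, \emph{Ultraproducts of von Neumann algebras}, J. Funct. Anal. 266 (2014), 6842--6913.

\bibitem{BanicaO} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996), 241--244.

\bibitem{BanicaU} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. 190 (1997), 143--172.

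\bibitem{BMO} J. Bannon, A. Marrakchi, N. Ozawa, \emph{Full factors and co-amenable inclusions}, Comm. Math. Phys. 378 (2020), 1107--1121.

\bibitem{BHV} R. Boutonnet, C. Houdayer, S. Vaes, \emph{Strong solidity of free Araki--Woods factors}, Amer. J. Math. 140 (2018), 1231--1252.

\bibitem{BO} N. Brown, N. Ozawa, \emph{C$^\ast$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{Caspers} M. Caspers, \emph{Gradient forms and strong solidity of free quantum groups}, Math. Ann. 379 (2021), 271--324; arXiv:1802.01968.

\bibitem{CS} I. Chifan, T. Sinclair, \emph{On the structural theory of II$_1$ factors of negatively curved groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 1--33.

\bibitem{Connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{CFY} K. De Commer, A. Freslon, M. Yamashita, \emph{CCAP for universal discrete quantum groups}, with an appendix by S. Vaes, Comm. Math. Phys. 331 (2014), 677--701. Numbering as in arXiv:1306.6064.

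\bibitem{DP} C. Ding, J. Peterson, \emph{Biexact von Neumann algebras}, arXiv:2309.10161.

\bibitem{FV} P. Fima, R. Vergnioux, \emph{A cocycle in the adjoint representation of the orthogonal free quantum groups}, Int. Math. Res. Not. (2015); arXiv:1402.4798.

\bibitem{Haagerup} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. 37 (1975), 271--283.

\bibitem{HI} C. Houdayer, Y. Isono, \emph{Bi-exact groups, strongly ergodic actions and group measure space type III factors with no central sequence}, Comm. Math. Phys. 348 (2016), 991--1015.

\bibitem{HU} C. Houdayer, Y. Ueda, \emph{Asymptotic structure of free product von Neumann algebras}, Math. Proc. Cambridge Philos. Soc. 161 (2016), 489--516.

\bibitem{IsonoTrams} Y. Isono, \emph{Examples of factors which have no Cartan subalgebras}, Trans. Amer. Math. Soc. 367 (2015), 7917--7937.

\bibitem{IsonoIMRN} Y. Isono, \emph{On bi-exactness of discrete quantum groups}, Int. Math. Res. Not. (2015), 3619--3650.

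\bibitem{IsonoQ} Y. Isono, \emph{A boundary approach to rigidity of $q$-Araki--Woods factors}, arXiv:2610.27520.

\bibitem{OzawaSolid} N. Ozawa, \emph{Solid von Neumann algebras}, Acta Math. 192 (2004), 111--117.

\bibitem{OzawaWA} N. Ozawa, \emph{Examples of groups which are not weakly amenable}, Kyoto J. Math. 52 (2012), 333--344.

\bibitem{OP} N. Ozawa, S. Popa, \emph{On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. 172 (2010), 713--749.

\bibitem{PV} S. Popa, S. Vaes, \emph{Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups}, J. Reine Angew. Math. 694 (2014), 215--239.

\bibitem{Raynaud} Y. Raynaud, \emph{On ultrapowers of non commutative $L_p$ spaces}, J. Operator Theory 48 (2002), 41--68.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{VV} S. Vaes, R. Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. 140 (2007), 35--84.

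\bibitem{VDW} A. Van Daele, S. Wang, \emph{Universal quantum groups}, Internat. J. Math. 7 (1996), 255--263.

\bibitem{Vergnioux} R. Vergnioux, \emph{Orientation of quantum Cayley trees and applications}, J. Reine Angew. Math. 580 (2005), 101--138.

\bibitem{WangFree} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. 167 (1995), 671--692.

\bibitem{WangJOT} S. Wang, \emph{Structure and isomorphism classification of compact quantum groups $A_u(Q)$ and $B_u(Q)$}, J. Operator Theory 48 (2002), 573--583.

\bibitem{Woronowicz} S. L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. 111 (1987), 613--665.

\end{thebibliography}

\end{document}
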